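\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,titlesec,hyperref}
\newcommand{\periodafter}[1]{#1.}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{\periodafter}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A Short Proof of the Satisfiability Threshold\\ for Regular $2$-in-$k$ Occupation Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random constraint satisfaction problems tend to change abruptly from satisfiable to unsatisfiable as their density grows, but the critical density is known rigorously for few models. One of them is the $d$-regular $2$-in-$k$ occupation problem. Panagiotou and Pasch proved that for every $k\ge4$ its threshold is the degree at which the expected number of solutions stops growing. Their proof rests on a long analysis of an optimization problem from the second moment method.

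We give a short proof of their theorem. After removing a trivial root from the stationarity equation, we are left with a geometric sum on one side and an explicit rational function on the other. Two elementary inequalities show that these cross at most once, which solves the optimization problem without numerical checks.
\end{abstract}

\section{Introduction}
Since the work of Erd\H{o}s and R\'enyi \cite{ER}, many properties of random discrete structures have been found to appear or disappear suddenly when a density parameter passes a critical value. For a random constraint satisfaction problem (CSP) the basic property is the existence of a solution, and the critical value is called the \emph{satisfiability threshold}. Statistical physics predicts its location for a wide range of models \cite{MM}. Confirming such a prediction is often laborious, even when the answer is a simple formula.

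\subparagraph*{Random CSPs.}
In a random regular CSP all variables occur in the same number $d$ of constraints, and $d$ plays the role of the density. The expected number of solutions gives an upper bound on the threshold. This bound need not be sharp \cite{DSS}. When it is, one may hope to match it with the second moment method. The obstacle is then to show that nearly uncorrelated pairs of solutions dominate the second moment, for all degrees up to the bound. We treat a problem for which this step turns out to have a very short proof.

\subsection{Occupation Problems}\label{s:problem}
Fix integers $k,d\ge2$ and $1\le r<k$, and write $[n]=\{1,\dots,n\}$. An instance of the \emph{$d$-regular $r$-in-$k$ occupation problem} with variables $[n]$ and constraints $[m]$ is a sequence $(v(a))_{a\in[m]}$ of $k$-subsets of $[n]$ that covers every variable exactly $d$ times. We identify an assignment with the set $A\subseteq[n]$ of variables that take the value one. It is a \emph{solution} if $|A\cap v(a)|=r$ for all $a\in[m]$. Double counting gives $m=dn/k$, and $|A|=rn/k$ for every solution $A$.

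From now on $r=2$ and $k\ge4$. All limits are taken as $n\to\infty$ in $\mathcal N=\{n: dn,\,2n\in k\mathbb Z_{>0}\}$, and $O$ denotes a uniformly random instance.

\subsection{Examples and Related Problems}
If the sets $v(a)$ are read as clauses without negations, the problem is regular positive $2$-in-$k$ SAT. If instead the constraints are read as vertices and the variables as hyperedges, an instance is a $k$-regular $d$-uniform hypergraph (with repeated hyperedges allowed), and its solutions are its $2$-factors. The analogous problems for $r=1$ are exact cover and perfect matching.

\subsection{Main Results}
Let $H(p)=-p\ln p-(1-p)\ln(1-p)$ and
\[
d^*=\frac{kH(2/k)}{kH(2/k)-\ln\binom k2}.
\]
\begin{theorem}[$2$-in-$k$ Occupation Threshold, Panagiotou and Pasch \cite{PP}]\label{t:main}
For all integers $k\ge4$ and $d\ge2$,
\[
\lim_{n\to\infty}\P[O\text{ has a solution}]=\begin{cases}1,&d<d^*,\\0,&d\ge d^*.\end{cases}
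\]
\end{theorem}
Our contribution is a simpler proof. Like the original, it uses two moments and small subgraph conditioning. The main difference lies in the optimization problem for the second moment.

In \cite{PP} this problem is reduced to a belief propagation equation in one unknown $x>0$, which is then studied on four intervals. The study needs tangent line bounds, a sign analysis of a polynomial of degree six with separate arguments for $k=5$, $6\le k\le9$ and $k\ge10$, and numerical comparisons for $4\le k\le16$. We arrive at the same equation, but divide out its trivial root $x=1$. Because $d$ is an integer, what remains is
\[
1+z+\dots+z^{d-2}=\frac{2(k-2)(2x+k-3)^2}{(2x+k-3)^2+(k-1)(k-3)},\qquad z=x^{1/(d-1)}.
\]
At any solution, the derivative of the logarithm with respect to $\ln x$ is larger than $3/8$ on the left and smaller than $3/8$ on the right. So there is at most one solution. This observation, Lemma~\ref{l:crossing}, replaces the whole case analysis.

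We also shorten the other steps. The second moment is written as a sum over one parameter, so no lattice or Hessian has to be computed, and a single count of cycles serves both the uniform and the planted model. No result of \cite{PP} is used. We note that \cite{PP} also solves the optimization problem at the non-integer value $d=d^*$. Theorem~\ref{t:main} does not need this, and we do not reprove it.

\subsection{Related Work}
Occupation problems go back to Mora \cite{Mora}. Zdeborov\'a and M\'ezard \cite{ZM} studied them with physics methods and moment calculations. The threshold for $r=1$ is due to Cooper, Frieze, Molloy and Reed \cite{CFMR} and to Moore \cite{Moore}, whose short proof is the model for ours. For $r=2$, Robalewska \cite{Rob} treated $d=2$, and Panagiotou and Pasch treated first $k=4$ \cite{PP19} and then all $k$ \cite{PP}. We know of no other proof of Theorem~\ref{t:main}.

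Several of our ingredients appear in earlier work. The identity in Lemma~\ref{l:derivative} is equivalent to the closed form of the belief propagation map in \cite{PP}, where the monotonicity pattern of the exponent was also first established. Adler and Haber \cite{AH} treat $d=2$ and all $r$. They write the second moment as a one-dimensional sum and evaluate it by exponential tilting and a local limit theorem, as we do. In their case the exponent is concave, which fails here for $d\ge3$. Counting planted cycles with a $2\times2$ matrix is standard \cite{Janson,Moore,PP,AH}.

\subsection{Open Problems}
It would be interesting to have an equally short argument for $r\ge3$. The counting steps have direct analogues, but Lemma~\ref{l:crossing} depends on a formula that is specific to $r=2$.

\subparagraph*{Outline of the Proofs.}
Section~\ref{s:techniques} states the intermediate results and deduces the theorem from them. Section~\ref{s:prelim} collects elementary facts. The two moments are computed in Sections~\ref{s:first} and~\ref{s:second}, with the optimization in Section~\ref{s:optimization}. Short cycles are counted in Section~\ref{s:cycles}.

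\section{Proof Techniques}\label{s:techniques}
Throughout we use the constants
\[
C=\binom k2,\qquad K=e^{kH(2/k)}=\frac{k^k}{4(k-2)^{k-2}},\qquad\text{so that}\qquad d^*=\frac{\ln K}{\ln(K/C)}.
\]

\subsection{The Configuration Model}
Give every variable $d$ \emph{clones} and every constraint $k$ \emph{slots}. Let $G\colon[n]\times[d]\to[m]\times[k]$ be a uniformly random bijection from the clones to the slots \cite{Bol}. We view $G$ as a bipartite multigraph on the variables and constraints, with one edge for each matched pair. For $A\subseteq[n]$ put $G[A]=G(A\times[d])$. A set of slots is \emph{valid} if it contains exactly two slots of each constraint, and $A$ is a \emph{solution} of $G$ if $G[A]$ is valid. Let $Z$ be the number of solutions of $G$.

\begin{theorem}[Threshold for Configurations]\label{t:conf}
We have $\P[Z>0]\to1$ if $d<d^*$, and $\P[Z>0]\to0$ if $d\ge d^*$.
\end{theorem}

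\subsection{The First Moment Method}
The expectation of $Z$ is explicit.
\begin{lemma}[First Moment]\label{l:first}
We have
\[
\E[Z]=\binom n{2n/k}C^m\binom{dn}{2m}^{-1}=n^{O(1)}\left(\frac{C^d}{K^{d-1}}\right)^{n/k}.
\]
\end{lemma}
Lemma~\ref{l:basic} below shows that $C^d<K^{d-1}$ for every integer $d\ge d^*$. Markov's inequality then gives the second half of Theorem~\ref{t:conf}.

\subsection{The Second Moment Method}
Let $h_N(j)$ be the probability that two independent uniformly random $(2N/k)$-subsets of an $N$-set have exactly $j$ common elements. In particular, $h_k$ is the law of the overlap of two random ways to satisfy one constraint. Let $S_m$ be a sum of $m$ independent variables with law $h_k$.

\begin{lemma}[Second Moment as a Single Sum]\label{l:sum}
We have
\[
\frac{\E[Z^2]}{\E[Z]^2}=\sum_{j=0}^{2n/k}w_j,\qquad\text{where}\quad w_j=\frac{h_n(j)}{h_{dn}(dj)}\,\P[S_m=dj].
\]
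\end{lemma}
To describe the size of $w_j$ we need the generating function of $h_k$,
\[
f(x)=\frac1C\left(\binom{k-2}2+2(k-2)x+x^2\right).
\]
For $t\in[0,2]$ consider the probability vector $q_t=\frac1k(t,\,2-t,\,2-t,\,k-4+t)$, write $H(q_t)$ for its entropy, and set
\[
I(t)=\sup_{x>0}\big(t\ln x-\ln f(x)\big),\qquad J(t)=2\ln K-kH(q_t),\qquad \Delta(t)=I(t)-\frac{d-1}{d}J(t).
\]

\begin{lemma}[Size of the Terms]\label{l:terms}
Let $t=dj/m$. Then $w_j\le n^{O(1)}e^{-m\Delta(t)}$ uniformly in $j$, and
\[
w_j\sim\sqrt{\frac{d\,I''(t)}{2\pi m}}\;e^{-m\Delta(t)}
\]
uniformly for $t$ in any compact subset of $(0,2)$.
\end{lemma}
Two independent random assignments correspond to $t^*=4/k$. The central step is to show that this value dominates.

\begin{proposition}[Unique Minimizer]\label{p:min}
If $d<d^*$, then $\Delta(t^*)=0$ and $\Delta(t)>0$ for all other $t\in[0,2]$. Moreover,
\[
\Delta''(t^*)=\frac{k-d}{d(k-1)}\,I''(t^*)>0.
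\]
\end{proposition}
Laplace's method then yields the limit of the sum.
\begin{proposition}[Limit of the Second Moment]\label{p:limit}
If $d<d^*$, then $\E[Z^2]/\E[Z]^2\to\sqrt{(k-1)/(k-d)}$.
\end{proposition}

\subsection{Small Subgraph Conditioning}
We use the method of Robinson and Wormald \cite{RW} in the following standard form. Here $(X)_b=X(X-1)\cdots(X-b+1)$.

\begin{theorem}[Small Subgraph Conditioning, {\cite{Janson}, \cite[Theorem 4.1]{Wormald}}]\label{t:ssc}
For each $n$ let $Z,X_1,X_2,\dots$ be non-negative integer-valued random variables with $\E[Z]>0$. Let $\lambda_\ell>0$ and $\delta_\ell>-1$ be constants. Assume that for every fixed $L$
\begin{itemize}
\item[a)] $X_1,\dots,X_L$ converge jointly in law to independent Poisson variables with means $\lambda_1,\dots,\lambda_L$,
\item[b)] $\E[Z\prod_{\ell\le L}(X_\ell)_{b_\ell}]/\E[Z]\to\prod_{\ell\le L}(\lambda_\ell(1+\delta_\ell))^{b_\ell}$ for all integers $b_1,\dots,b_L\ge0$,
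\item[c)] $\E[Z^2]/\E[Z]^2\to\exp(\sum_{\ell\ge1}\lambda_\ell\delta_\ell^2)<\infty$.
\end{itemize}
Then $\P[Z>0]\to1$.
\end{theorem}
We let $X_\ell$ be the number of cycles of length $2\ell$ in $G$, so that $X_1$ counts pairs of parallel edges.

\begin{lemma}[Short Cycles]\label{l:cycles}
For all $k\ge4$ and $d\ge2$, conditions a) and b) hold with
\[
\lambda_\ell=\frac{((d-1)(k-1))^\ell}{2\ell},\qquad\delta_\ell=(1-k)^{-\ell}.
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{t:conf} and~\ref{t:main}]
For Theorem~\ref{t:conf} only the case $d<d^*$ is left. Then $d<k$ by Lemma~\ref{l:basic}, and
\[
\sum_{\ell\ge1}\lambda_\ell\delta_\ell^2=\sum_{\ell\ge1}\frac1{2\ell}\left(\frac{d-1}{k-1}\right)^\ell=\frac12\ln\frac{k-1}{k-d}.
\]
So Proposition~\ref{p:limit} is condition c), and Theorem~\ref{t:ssc} gives $\P[Z>0]\to1$.

A configuration with $X_1=0$ defines an instance with the same solutions, and each instance arises from exactly $d!^nk!^m$ such configurations. Hence $G$ conditioned on $X_1=0$ yields $O$. Since $\P[X_1=0]\to e^{-\lambda_1}>0$, events of probability $o(1)$ still have probability $o(1)$ after conditioning. Theorem~\ref{t:main} follows.
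\end{proof}

\section{Preliminaries and Notation}\label{s:prelim}
\subsection{Notation}
Implied constants may depend on $k$ and $d$, and $n^{O(1)}$ stands for a factor between two fixed powers of $n$. For a probability vector $q$ of fixed length $s$ with $Nq$ integral, $\binom N{Nq}$ is the multinomial coefficient. By Stirling's formula,
\begin{equation}\label{e:stirling}
\binom N{Nq}=N^{O(1)}e^{NH(q)}\qquad\text{and}\qquad\binom N{Nq}\sim\frac{e^{NH(q)}}{\sqrt{(2\pi N)^{s-1}q_1\cdots q_s}}.
\end{equation}
The first estimate is uniform in $q$. The second is uniform as long as the entries of $q$ stay bounded away from zero.

\subsection{Basic Observations}\label{s:basic}
The next lemma contains all we need to know about $d^*$.
\begin{lemma}\label{l:basic}
Let $d\ge2$ be an integer. If $d\ge d^*$, then $C^d<K^{d-1}$. If $d<d^*$, then $C^d>K^{d-1}$ and $d\le k-2$.
\end{lemma}
\begin{proof}
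Bernoulli's inequality gives $(1+\frac2{k-2})^{(k-2)/2}\ge2$, so $K=\frac{k^2}4(1+\frac2{k-2})^{k-2}\ge k^2>C$. Therefore $C^d-K^{d-1}$ has the sign of $d^*-d$. As in \cite{PP}, equality is excluded by divisibility: $C^d=K^{d-1}$ would mean
\[
2^{d-2}k^d(k-1)^d(k-2)^{(k-2)(d-1)}=k^{k(d-1)},
\]
which is false modulo $k-1$. Finally, if $d<d^*$, then $C^d>k^{2d-2}$, and so
\[
\left(\frac{2k}{k-1}\right)^d<k^2\le2^k\le\left(\frac{2k}{k-1}\right)^{k-1}.
\]
Hence $d<k-1$.
\end{proof}

Next we recall the usual properties of the rate function $I$. For $x>0$ let $p_x(s)=h_k(s)x^s/f(x)$, $s\in\{0,1,2\}$, be the tilted law, and let $V(x)>0$ be its variance. Its mean
\begin{equation}\label{e:tilt}
t=\frac{xf'(x)}{f(x)}
\end{equation}
satisfies $\mathrm dt/\mathrm dx=V(x)/x$ and increases from $0$ to $2$. We may thus regard $x\in(0,\infty)$ as a smooth increasing function of $t\in(0,2)$, and $x=1$ corresponds to $t^*$. The supremum defining $I(t)$ is attained at this $x$, whence
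\begin{equation}\label{e:I}
I'(t)=\ln x,\qquad I''(t)=1/V(x),\qquad I(t^*)=0.
\end{equation}
At the endpoints, $I(0)=-\ln h_k(0)$ and $I(2)=-\ln h_k(2)=\ln C$. Being a finite supremum of affine functions, $I$ is convex and lower semicontinuous, and so it is continuous on $[0,2]$.

The vector $q_{t^*}$ is the law of two independent Bernoulli$(2/k)$ variables, and $q_2$ is the law of two equal ones. Hence $J(t^*)=0$ and $J(2)=\ln K$. In summary, $\Delta$ is continuous on $[0,2]$ and smooth on $(0,2)$, with
\begin{equation}\label{e:ends}
\Delta(t^*)=0,\qquad\Delta(2)=\frac1d\ln\frac{C^d}{K^{d-1}}.
\end{equation}

\section{The First Moment Method -- Proof of Lemma~\ref{l:first}}\label{s:first}
Every solution has $2n/k$ elements. For a fixed set $A$ of this size, $G[A]$ is a uniformly random set of $2m$ of the $dn$ slots, and $C^m$ of these sets are valid. This gives the exact formula. By \eqref{e:stirling}, the two binomial coefficients are $n^{O(1)}K^{n/k}$ and $n^{O(1)}K^{dn/k}$.\qed

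\section{The Second Moment Method}\label{s:second}
\subsection{Proof of Lemma~\ref{l:sum}}
There are $\binom n{2n/k}^2h_n(j)$ ordered pairs $(A,A')$ of $(2n/k)$-sets of variables with $|A\cap A'|=j$. For each of them, $(G[A],G[A'])$ is uniform among the $\binom{dn}{2m}^2h_{dn}(dj)$ ordered pairs of $2m$-sets of slots with $dj$ common elements. A uniformly random pair of valid sets is chosen independently in each constraint, so the size of its intersection has the law of $S_m$. Thus $C^{2m}\P[S_m=dj]$ of these pairs of slot sets consist of two valid sets, and
\[
\E[Z^2]=\sum_{j=0}^{2n/k}\binom n{2n/k}^2h_n(j)\,\frac{C^{2m}\,\P[S_m=dj]}{\binom{dn}{2m}^2h_{dn}(dj)}.
\]
Now divide by $\E[Z]^2$, using Lemma~\ref{l:first}.\qed

\subsection{Proof of Lemma~\ref{l:terms}}
We have $h_N(tN/k)=\binom N{Nq_t}\binom N{2N/k}^{-2}$. By \eqref{e:stirling}, this is $N^{O(1)}e^{-NJ(t)/k}$ uniformly on $[0,2]$. On compact subsets of $(0,2)$ it is asymptotic to $\beta(t)N^{-1/2}e^{-NJ(t)/k}$, where $\beta(t)>0$ does not depend on $N$. Taking $N=n$ and $N=dn$ gives, in the respective ranges,
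\begin{equation}\label{e:ratio}
\frac{h_n(j)}{h_{dn}(dj)}=n^{O(1)}e^{m\frac{d-1}dJ(t)}\qquad\text{and}\qquad\frac{h_n(j)}{h_{dn}(dj)}\sim\sqrt d\,e^{m\frac{d-1}dJ(t)}.
\end{equation}
The first claim follows, since $\P[S_m=mt]\le\inf_{x>0}f(x)^mx^{-mt}=e^{-mI(t)}$.

For the second claim we need the standard local limit theorem for tilted sums, whose proof we include. Let $x$ be given by \eqref{e:tilt} and put $\psi(\theta)=\sum_sp_x(s)e^{\mathrm i(s-t)\theta}$. Tilting and Fourier inversion give
\[
\P[S_m=mt]=\frac{e^{-mI(t)}}{2\pi}\int_{-\pi}^\pi\psi(\theta)^m\,\mathrm d\theta.
\]
Uniformly for $t$ in a compact subset of $(0,2)$ and $|\theta|\le\pi$, and for some $\gamma>0$,
\[
\psi(\theta)=1-\tfrac12V(x)\theta^2+O(|\theta|^3),\qquad|\psi(\theta)|^2\le1-2p_x(0)p_x(1)(1-\cos\theta)\le e^{-\gamma\theta^2}.
\]
After substituting $\theta=\xi/\sqrt m$, dominated convergence shows that the integral is uniformly asymptotic to $\sqrt{2\pi/(mV(x))}$. Together with \eqref{e:I} and \eqref{e:ratio}, this is the second claim.\qed

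\subsection{Proof of Proposition~\ref{p:limit}}
By Proposition~\ref{p:min}, which is proved below, there are $\gamma>0$ and a compact neighbourhood $U\subset(0,2)$ of $t^*$ such that $\Delta(t)\ge\gamma(t-t^*)^2$ on $U$, while $\Delta$ is bounded away from zero outside $U$. By Lemma~\ref{l:terms}, the terms with $t\notin U$ sum to $o(1)$.

For the other terms write $t=t^*+\xi/\sqrt m$. Then $\xi$ runs through a grid of mesh $d/\sqrt m$, and
\[
w_j\sim\frac d{\sqrt m}\cdot\sqrt{\frac{I''(t)}{2\pi d}}\,e^{-m\Delta(t)}.
\]
Here $e^{-m\Delta(t)}$ is at most $e^{-\gamma\xi^2}$, and it tends to $e^{-\Delta''(t^*)\xi^2/2}$ uniformly for bounded $\xi$. The sum is therefore a dominated Riemann sum, with limit
\[
\sqrt{\frac{I''(t^*)}{2\pi d}}\int_{\mathbb R}e^{-\Delta''(t^*)\xi^2/2}\,\mathrm d\xi=\sqrt{\frac{I''(t^*)}{d\,\Delta''(t^*)}}=\sqrt{\frac{k-1}{k-d}}.
\]
Lemma~\ref{l:sum} completes the proof.\qed

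\subsection{Proof of Proposition~\ref{p:min}}\label{s:optimization}
Let $t\in(0,2)$ and $x>0$ be related by \eqref{e:tilt}. With the abbreviations
\[
z=x^{1/(d-1)},\qquad u=2x+k-3,\qquad B=(k-1)(k-3),
\]
define
\[
Q(x)=1+z+\dots+z^{d-2},\qquad R(x)=\frac{2(k-2)u^2}{u^2+B}.
\]
The function $R$ is strictly increasing on $[0,\infty)$, with $R(0)=k-3$ and $R(1)=k-1$.

\begin{lemma}\label{l:derivative}
We have
\[
\Delta'(t)=\frac{d-1}d\left[\ln\left(1+\frac{x-1}{Q(x)}\right)-\ln\left(1+\frac{x-1}{R(x)}\right)\right].
\]
In particular, $\Delta'(t)$ has the sign of $(x-1)(R(x)-Q(x))$.
\end{lemma}
\begin{proof}
Differentiating $J$ gives $e^{J'(t)}=t(k-4+t)/(2-t)^2$. With $F=Cf(x)$, equation \eqref{e:tilt} yields
\[
Ft=x(u+k-1),\qquad F(2-t)=(k-2)u,\qquad F(k-4+t)=\tfrac14(k-2)\big(u^2+2(k-3)u-B\big).
\]
Consequently,
\[
\frac{e^{J'(t)}}x=\frac{(u+k-1)(u^2+2(k-3)u-B)}{4(k-2)u^2}=\frac{4(k-2)u^2+(u-k+1)(u^2+B)}{4(k-2)u^2}=1+\frac{x-1}{R(x)}.
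\]
Indeed, both numerators expand to $u^3+(3k-7)u^2+Bu-(k-1)B$, and $u-k+1=2(x-1)$. Since $I'(t)=\ln x$, we obtain
\[
\Delta'(t)=\frac1d\ln x-\frac{d-1}d\ln\left(1+\frac{x-1}{R(x)}\right).
\]
It remains to note that $\ln x=(d-1)\ln z$ and $z=1+(x-1)/Q(x)$.
\end{proof}

\begin{lemma}\label{l:crossing}
If $2\le d\le k-2$, there is $x_0\in(1,\infty]$ such that $Q<R$ on $(0,x_0)$ and $Q>R$ on $(x_0,\infty)$.
\end{lemma}
\begin{proof}
For $0<x\le1$ we have $Q(x)\le d-1\le k-3<R(x)$. It therefore suffices to show that $Q-R$ has positive derivative at each of its zeros, for then it has at most one.

Suppose that $Q(x)=R(x)$. Then $x>1$ and $Q(x)>k-1$. As $Q\equiv1$ for $d=2$, this forces $d\ge3$, hence $k\ge5$ and $Q(x)>4$. Pairing the terms $i$ and $d-1-i$ and using $z>1$, we get
\[
xQ'(x)=\sum_{i=1}^{d-2}\frac i{d-1}\,z^i\ge\frac12\sum_{i=1}^{d-2}z^i=\frac{Q(x)-1}2>\frac38\,Q(x).
\]
On the other hand, the AM--GM inequality gives $u^2+B\ge2u\sqrt B$ and $u^2\ge8x(k-3)$, so
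\[
\frac{xR'(x)}{R(x)}=\frac{4xB}{u(u^2+B)}\le\frac{2x\sqrt B}{u^2}\le\frac14\sqrt{\frac{k-1}{k-3}}\le\frac{\sqrt2}4<\frac38.
\]
Thus $Q'(x)>R'(x)$.
\end{proof}

Now let $d<d^*$. Then $d\le k-2$ by Lemma~\ref{l:basic}, so Lemma~\ref{l:crossing} applies. Let $t_0\in(t^*,2]$ correspond to $x_0$. By Lemma~\ref{l:derivative}, $\Delta$ is strictly decreasing on $[0,t^*]$, strictly increasing on $[t^*,t_0]$, and strictly decreasing on $[t_0,2]$. By \eqref{e:ends} and Lemma~\ref{l:basic} we have $\Delta(t^*)=0<\Delta(2)$. Hence $\Delta(t)>0$ for all $t\ne t^*$.

Finally, differentiate the formula of Lemma~\ref{l:derivative} at $x=1$, where $Q=d-1$, $R=k-1$ and $\mathrm dx/\mathrm dt=I''(t^*)$. This gives
\[
\Delta''(t^*)=\frac{d-1}d\left(\frac1{d-1}-\frac1{k-1}\right)I''(t^*)=\frac{k-d}{d(k-1)}\,I''(t^*)>0,
\]
and Proposition~\ref{p:min} is proved.\qed

\section{Small Subgraph Conditioning -- Proof of Lemma~\ref{l:cycles}}\label{s:cycles}
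Fix $b_1,\dots,b_L$ and let $Y=\prod_{\ell\le L}(X_\ell)_{b_\ell}$. By the method of moments \cite[Theorem 6.10]{JLR}, condition a) follows if $\E[Y]\to\prod_\ell\lambda_\ell^{b_\ell}$ for all such choices. Condition b) concerns $\E[ZY]/\E[Z]$, which is the average of $\E[Y\mid G[A]=T]$ over all $(2n/k)$-sets $A$ and all valid sets $T$. These conditional expectations are all equal, because cycle counts do not change when we relabel variables or permute slots within constraints. So we may fix $A$ and $T$.

Give colour $1$ to the variables in $A$, their clones and the slots in $T$, and colour $0$ to all other variables, clones and slots. Conditioned on $G[A]=T$, the bijection $G$ is uniform among those that preserve colours. The unconditioned model has the same description with a single colour, so we can treat both at once.

Let $N_c=\Theta(n)$ be the number of slots of colour $c$, which is also the number of clones of colour $c$. For a slot of colour $c$, let $M_{cc'}$ be the number of other slots of colour $c'$ in the same constraint. In the two models,
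\[
M=(k-1)\qquad\text{and}\qquad M=\begin{pmatrix}k-3&2\\k-2&1\end{pmatrix},
\]
respectively. The second matrix has eigenvalues $k-1$ and $-1$. A bounded collection of disjoint monochromatic clone--slot pairs is present in $G$ with probability asymptotic to the product of the factors $1/N_c$, one for each pair of colour $c$. Any other collection has probability zero.

We count $2\ell$-cycles together with a starting variable and a direction, which counts each cycle $2\ell$ times. Let $c_1,\dots,c_\ell$ be the colours of the variables in the order visited, and put $c_{\ell+1}=c_1$. The $i$-th variable, with the clones through which the cycle enters and leaves it, can be chosen in $N_{c_i}(d-1)-O(1)$ ways. The next constraint, with its two slots, can be chosen in $N_{c_i}M_{c_ic_{i+1}}-O(1)$ ways. The $O(1)$ terms account for vertices already used. The two edges at the $i$-th variable contribute the factor $N_{c_i}^{-2}$ to the probability. Hence the expected number of $2\ell$-cycles tends to
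\[
\mu_\ell=\frac1{2\ell}\sum_{c_1,\dots,c_\ell}\prod_{i=1}^\ell(d-1)M_{c_ic_{i+1}}=\frac{(d-1)^\ell}{2\ell}\Tr(M^\ell).
\]
This equals $\lambda_\ell$ in the unconditioned model and $\lambda_\ell(1+\delta_\ell)$ in the conditioned one.

The variable $Y$ counts ordered tuples of distinct cycles, $b_\ell$ of which have length $2\ell$. Applying the same count to one cycle after another shows that the vertex-disjoint tuples contribute $\prod_\ell\mu_\ell^{b_\ell}+o(1)$ to its expectation. For any other tuple, the union of the cycles has minimum degree at least two and a vertex of degree at least three. So it has $v$ vertices and $e>v$ edges. There are boundedly many possible shapes for this union, and each has $O(n^{v-e})=O(1/n)$ copies in expectation. Thus the expectation of $Y$ tends to $\prod_\ell\mu_\ell^{b_\ell}$ in both models, which proves a) and b).\qed

\end{document}
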